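\documentclass{jfm}
\usepackage{amsmath,amsfonts,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newcommand{\UV}{{\rm UV}}
\newcommand{\IR}{{\rm IR}}

\title{Shock mergers and the exact gain of Extended Self-Similarity in Burgers turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended Self-Similarity (ESS) is known to lengthen the scaling range of a Burgers flow with one shock. We determine its gain for periodic flows with arbitrarily many shocks and any spatially smooth force, which may be white in time. The main step is an exact law for the term in $r^2$ of the time-averaged structure function of any real order $p\ge3$. The law holds for every entropy solution, with no genericity assumption. The coefficient is a time derivative minus a sum over shock mergers, whose terms vanish for $p=3$ and are positive for $p>3$. For stationary white-forced turbulence we deduce that the infrared gain is exactly one and that the ultraviolet gain is of order $p^{-1/3}\ln p$. At high orders ESS therefore shortens the scaling range, contrary to an earlier lower bound. A fixed combination of three separations has unbounded gain at both ends.
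\end{abstract}

\section{Introduction}

Structure functions of a turbulent velocity usually scale over a wider range when they are plotted against the one of order three instead of the separation $r$. This is the Extended Self-Similarity (ESS) of \citet{B93}, a standard tool for measuring intermittency exponents. \citet{CFR}, hereafter CFR, explained it for a Burgers flow with one shock. At order $p$, ESS divides the first subdominant term by $p/(p-3)$ at the infrared (IR) end and by $2H_{p-1}/(2H_{p-1}-3)$ at the ultraviolet (UV) end, where $H_n$ is the harmonic number. For random flows CFR argued that the UV factor is a lower bound, and that the IR factor is one too in the late stage of free decay. They left open the general IR problem, and in particular the forced case.

Rigorous work on the forced equation has since given two-sided bounds at all orders \citep{Bo13,BK21} and the precise third-order law \citep{GK23}. For the dominant term in unforced flows see \citet{H26}. \citet{CFPR} extended the ESS analysis to moments of the gradient. The work closest to ours is older. \citet{BFK} expanded the structure functions of a periodically kicked, piecewise analytic solution whose shocks collide in pairs. They found that the term in $r^2$ is absent for $p=3$ and is due entirely to mergers for $p>3$. Collisions also enter the statistical theory of \citet{EV}. We prove a merger law for all entropy solutions, determine the sign of every merger, and control the average over a white-in-time force. This settles the IR problem of CFR for periodic flows and replaces their bounds, which turn out to fail in general, by exact values.

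Section~\ref{s:gain} defines the gain of ESS. Section~\ref{s:results} states the results for the Burgers equation and Section~\ref{s:theory} proves them. Section~\ref{s:ns} discusses what they suggest for the Navier--Stokes equation.

\section{The gain of ESS}
\label{s:gain}

For a velocity of unit period and viscosity $\nu$, put
\begin{equation}
S_p^\nu(r)=\Big\langle\int_0^1|u(x+r,t)-u(x,t)|^p\,dx\Big\rangle,\qquad 0<r\le1,
\end{equation}
where the brackets denote a time or ensemble average. In a flow with shocks of amplitudes $\Delta$, the dominant term for $p>1$ is $A_pr$, with
\begin{equation}
A_p=\Big\langle\sum\Delta^p\Big\rangle .
\end{equation}
The sum is over the shocks of the inviscid solution in one period. The compensated structure function is $\Gamma_p^\nu=S_p^\nu/(A_pr)$ in the standard representation and $\Gamma_p^\nu/\Gamma_3^\nu$ in the ESS representation.

Fix a tolerance $\theta>0$. The \textit{plateau} $[r_\UV,r_\IR]$ of a compensated function is the largest interval containing $\sqrt\nu$ on which the function is within $\theta$ of unity. The \textit{gains} are
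\begin{equation}
G_p^\UV=\lim\frac{r_\UV(\text{standard})}{r_\UV(\text{ESS})},\qquad
G_p^\IR=\lim\frac{r_\IR(\text{ESS})}{r_\IR(\text{standard})}.
\end{equation}
Here first $\nu\to0$ and then $\theta\to0$, the upper and lower limits in $\nu$ being required to give the same answer. These are the extension factors of CFR. A gain below one means that ESS loses part of the range.

\section{ESS for Burgers flows with many shocks}
\label{s:results}

Consider
\begin{equation}
\partial_tu+u\,\partial_xu=\nu\,\partial_x^2u+\partial_tW,\qquad 0\le\nu\le1,
\label{burgers}
\end{equation}
where $u$ and $W$ have unit period and zero mean. The function $W$ is smooth in $x$, and it and its $x$-derivatives are continuous in $t$. For $\nu=0$ we take the entropy solution. We start at $t=-1$ and observe the flow for $0\le t\le T$, in one of two settings.

In the \textit{deterministic} setting $W$ and the bounded initial data are arbitrary, the data converge in $L^1$ as $\nu\to0$, and the brackets denote the average over $[0,T]$. In the \textit{stationary} setting
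\begin{equation}
W=\sum_{k\ge1}f_k\,[\beta_k(t)\cos2\pi kx+\beta_k'(t)\sin2\pi kx],
\end{equation}
with independent Brownian motions and rapidly decreasing $f_k$, not all zero. For each $\nu\in[0,1]$ there is then a unique stationary law, and these laws converge weakly on $L^1$ as $\nu\to0$ \citep[chapters 3 and 8]{BK21}. The brackets denote the stationary expectation.

Let $N_{s,t}=\sup_{s\le t'\le t}\|W(\cdot,t')-W(\cdot,s)\|_{C^3}$ and $N=N_{-1,T}$. We shall use the Oleinik bound
\begin{equation}
\partial_xu(x,t)\le C\big[(t-s)^{-1}+1+N_{s,t}\big],
\label{oleinik}
\end{equation}
which is uniform in $\nu$ and in the data. To obtain it, measure $W$ from time $s$ and put $Y=\max_x\partial_x(u-W)$. Since $|u|\le Y+N_{s,t}$, the maximum principle gives $\dot Y\le-Y^2/2+C(1+N_{s,t})^2$, whence \eqref{oleinik}. Thus on $[0,T]$, with $K=C(1+N)$,
\begin{equation}
\partial_xu\le K,\qquad |u|\le K,\qquad \int_0^1|\partial_xu|\le2K,\qquad \sum\Delta\le K .
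\label{K}
\end{equation}
Positive increments are at most $Kr$. Hence signed moments of integer order differ from $(-1)^pS_p^\nu$ by $O(r^p)$, and our results apply to them as well.

At each point $(x,t)$ of the inviscid flow there end one or more \textit{minimisers}, that is, characteristics which have not met a shock earlier. Let $\mathcal V$ be the compact set of their terminal velocities. It has one element where $u$ is continuous and two at an ordinary point of a shock. We call $(x,t)$ a \textit{merger} if $\mathcal V$ has at least three elements. The gaps of $\mathcal V$ are the incoming shocks. There may be infinitely many of them, and $\mathcal V$ may also contain intervals, which are centred compression waves.

For $v\in[\min\mathcal V,\max\mathcal V]$, let $\bar v=v$ if $v\in\mathcal V$. Otherwise let $\bar v$ be the midpoint of the gap containing $v$. The \textit{weight} of the merger is
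\begin{equation}
m_p=\frac p2\iint_{\bar v>\bar v'}\Big[2(p-2)(v-v')^{p-3}-(p-1)\frac{(v-v')^{p-2}}{\bar v-\bar v'}\Big]dv\,dv' .
\label{weight}
\end{equation}
For two shocks of amplitudes $\alpha$ and $\beta$ this is
\begin{equation}
m_p=\frac{p}{p-1}\big[(\alpha+\beta)^{p-1}-\alpha^{p-1}-\beta^{p-1}\big]-\frac{(\alpha+\beta)^p-\alpha^p-\beta^p}{\alpha+\beta}.
\label{binary}
\end{equation}
For example, $m_4=2\alpha^2\beta^2/(\alpha+\beta)$. The binary contribution goes back to \citet{BFK}. Its last term comes from intervals that contain two shocks, which the random IR expansion of CFR omits.

\begin{theorem}[Merger law]\label{t:law}
Let $p\ge3$ be real. Every entropy solution has at most countably many mergers, and
\begin{multline}
\lim_{r\to0}\frac1{r^2}\int_0^T\Big[\int_0^1|u(x+r,t)-u(x,t)|^pdx-r\sum\Delta^p\Big]dt\\
=\frac p{p-1}\Big[\sum\Delta^{p-1}\Big]_{t=0}^{t=T}-\sum_{\text{\rm mergers in }(0,T]}m_p .
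\label{law}
\end{multline}
The expression under the limit, for $0<r\le1$, and the last sum are bounded in modulus by $C_p(1+T)(1+N)^p$. Every merger has $m_3=0$, and $m_p>0$ for all $p>3$.
\end{theorem}

Let $B_p$ be the right-hand side of \eqref{law} divided by $T$, or its expectation in the stationary setting. If $A_3>0$, put
\begin{equation}
D_p^\IR=\frac{B_p}{A_p},\qquad D_p^\UV=4H_{p-1}\frac{A_{p-1}}{A_p},\qquad H_{p-1}=\int_0^1\frac{1-s^{p-1}}{1-s}\,ds .
\end{equation}

\begin{theorem}[Exact gains]\label{t:gain}
In either setting, let $A_3>0$ and $p\ge3$. Then
\begin{align}
\lim_{\nu\to0}\Gamma_p^\nu(r)&=1+D_p^\IR r+o(r)\qquad(r\to0),\label{outer}\\
\lim_{\nu\to0}\Gamma_p^\nu(\nu\rho)&=1-D_p^\UV/\rho+o(1/\rho)\qquad(\rho\to\infty).\label{inner}
\end{align}
For $p>3$ the gains are
\begin{equation}
G_p^\IR=\big|1-D_3^\IR/D_p^\IR\big|^{-1},\qquad G_p^\UV=\big|1-D_3^\UV/D_p^\UV\big|^{-1},
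\label{gains}
\end{equation}
where $1/0=\infty$ and the first formula assumes $D_p^\IR\ne0$. Suppose that, in place of ESS, one plots against $r$ the combination
\begin{equation}
\tfrac52S_p^\nu(2r)-2S_p^\nu(r)-\tfrac12S_p^\nu(4r).
\label{filter}
\end{equation}
Then the UV gain is infinite, and so is the IR gain if $D_p^\IR\ne0$.
\end{theorem}

\begin{theorem}[Stationary turbulence]\label{t:stat}
In the stationary setting, for every real $p\ge3$,
\begin{equation}
S_p^0(r)=A_pr-M_pr^2+o(r^2),\qquad M_p=\mathbb E\sum_{\text{\rm mergers in }(0,1]}m_p .
\end{equation}
Here $A_p>0$, $M_3=0$, and $0<M_p<\infty$ for $p>3$. Moreover
\begin{equation}
G_p^\IR=1\quad(p>3),\qquad c\,\frac{\ln p}{p^{1/3}}\le G_p^\UV\le C\,\frac{\ln p}{p^{1/3}}\quad(p\ \text{\rm large}),
\end{equation}
with positive constants that depend on the force.
\end{theorem}

For one shock and a short averaging time, \eqref{law} gives $D_p^\IR=p\dot\Delta/\Delta^2$, and \eqref{gains} returns both factors of CFR. Their extension to random flows rests on log-convexity of the moments, which gives $D_3^\UV/D_p^\UV\ge3/(2H_{p-1})$. This inequality is correct. However, the gain decreases again once the ratio exceeds one, because ESS then overcorrects. By \eqref{gains}, their UV bound holds if and only if the ratio is at most $2-3/(2H_{p-1})$. ESS helps at the UV end if and only if
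\begin{equation}
3A_2A_p<4H_{p-1}A_3A_{p-1}.
\end{equation}
In stationary turbulence this is true for $p$ near three, by continuity, and false for all large $p$.

Overcorrection can also occur at moderate orders and in free decay. Take $u=(x-y(x))/(t+2)$, where $y(x)$ is the nearest point of a finite periodic set with spacings $\ell_i$. The shocks are at rest and never merge, and $D_p^\IR=-p\sum\ell_i^{p-1}/\sum\ell_i^p$. Let there be $1000$ equal spacings and one that is ten times longer. For small $T$, \eqref{gains} gives $G_6^\IR\approx0.58$ and $G_6^\UV\approx0.39$. The one-shock values are $2$ and $2.91$.

\section{Asymptotic theory}
\label{s:theory}

We treat the IR end and then the UV end for a given realisation of the force, match the two, and finally take the stationary average.

Write $u=\partial_x\psi+W$. For $\nu=0$,
\begin{equation}
\psi(x,t)=\min_{\gamma(t)=x}\Big\{\psi(\gamma(s),s)+\int_s^t\big[\tfrac12\dot\gamma^2-\dot\gamma\,W(\gamma,t')\big]dt'\Big\}.
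\label{action}
\end{equation}
We use the following standard facts \citep{D77,EKMS,BeK07}.

(a) Minimisers of \eqref{action} extend back to the initial time and satisfy
\[
\frac{d}{dt}[\dot\gamma-W(\gamma,t)]=-\dot\gamma\,\partial_xW(\gamma,t).
\]
At intermediate times they pass only through points where $u$ is continuous, and there $\dot\gamma=u$. Limits of minimisers are minimisers. The leftmost and rightmost minimisers ending at $(x,t)$ have terminal velocities $u(x-0,t)$ and $u(x+0,t)$.

(b) Because $\partial_xu\le K$, each point emits a unique forward trajectory with $\dot X\in[u(X+0,t),u(X-0,t)]$. Trajectories keep their order, and stay together once they meet. Minimisers are trajectories. For almost every $t$ the Rankine--Hugoniot condition $\dot X=\frac12[u(X-0,t)+u(X+0,t)]$ holds. It follows from the conservation law for $u-W$ on thin strips beside the curve, and needs no differentiability of $W$ in time.

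\subsection{The infrared end: proof of Theorem~\ref{t:law}}
\label{s:ir}

The idea is to write the structure function as an integral over pairs of particles, and to compute how long each pair stays close before it merges. Pairs of waves are used in a related way in the interaction estimates of \citet{BM14}.

\medskip\noindent\textit{Reduction to a short window.}
Under $u\to u/\lambda$, $W\to W/\lambda$, $t\to\lambda t$, both sides of \eqref{law} are multiplied by $\lambda^{1-p}$. Both sides are also additive in time. Put $\eta=1/40$ and take $\lambda=C(1+N)$ with $C$ large. It suffices to treat a window $[0,\tau]$, $\tau\le\eta$, on which
\[
\partial_xu\le\eta,\qquad|u|\le\eta,\qquad\|W\|_{C^2}\le\eta,
\]
and to obtain there bounds that depend only on $p$. There are at most $1+\lambda T/\eta$ windows, so the stated bound will follow.

\medskip\noindent\textit{Labels.}
Fill the jumps of the graph of $u(\cdot,0)$ with vertical segments, and label the point $(x,v)$ of the resulting curve by $a=x-v$. Then $X(a,0)=x$ is nondecreasing and $2$-Lipschitz in $a$, and $V(a,0)=v$ is $1$-Lipschitz. Let $X(a,t)$ be the forward trajectory, and define
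\begin{equation}
V(a,t)=V(a,0)+\big[W(X(a,s),s)\big]_{s=0}^{s=t}-\int_0^t\partial_xW(X(a,s),s)\,\dot X(a,s)\,ds .
\label{V}
\end{equation}
By (a), a minimiser has a unique label, and along it $V=\dot X$.

For labels $a<b$ put
\[
d=b-a,\qquad R=X(b,t)-X(a,t),\qquad w=V(a,t)-V(b,t).
\]
Since $\dot R\le\eta R$, we have $R\le3d$ and $\int_0^\tau|\dot R|\,dt\le3d$. Formula \eqref{V} is unchanged if a time-independent function is subtracted from $W$. Subtract $W(\cdot,s)$ and take the difference of the formulae for $a$ and $b$. The three resulting terms are controlled by $R(t)$, $\int|\dot R|$ and $\int R|\dot X|$. Hence
\begin{equation}
|w(t)-w(s)|\le7d\sup_{s\le t'\le t}\|W(\cdot,t')-W(\cdot,s)\|_{C^2}\le14\eta d .
\label{wcont}
\end{equation}
In particular $|w|\le2d$. Also $\xi=\partial_aV$ is bounded by $2$, and is continuous in time with values in $L^\infty$. We choose a version that is continuous in $t$ for almost every $a$.

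Initially $R+w=d$. If both labels are on minimisers up to time $t$, then $\dot R=-w$, so $R+w$ changes by at most $16\eta d$. Therefore
\begin{equation}
w\ge d/2-R\qquad\text{for two labels on minimisers.}
\label{key}
\end{equation}

The labels located at $x$ at time $t$ form an interval $[a_-,a_+]$, which we call a \textit{cell}. For $t>0$, take minimisers ending at points that tend to $x$ from the left or from the right. Their limits show that $a_-$ and $a_+$ label the extreme minimisers at $x$. Thus $V(a_\mp,t)=u(x\mp0,t)$, and at $t=0$ this holds by definition. By \eqref{key}, the cells of positive length are exactly the shocks. By \eqref{V}, all labels in a cell receive the same later increments of $V$. So $w$ is constant after a pair has merged, and for almost every $a$ so is $\xi(a,\cdot)$ after $a$ has entered a shock.

\medskip\noindent\textit{The pair representation.}
For $F\in C^2$ with $F(0)=F'(0)=0$, two integrations give
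\begin{equation}
F\big(V(a_1)-V(a_2)\big)=\iint_{a_1<a<b<a_2}F''(w)\,\xi(a)\xi(b)\,da\,db .
\label{double}
\end{equation}
No monotonicity of $V$ is needed. Let $\varphi(w)=|w|^p$. Apply \eqref{double} to the labels located in $(x,x+r)$ and integrate over $x$. A given pair is counted on a set of $x$ of length $(r-R)_+$. Pairs with $R=0$ contribute $r\sum\Delta^p$, again by \eqref{double}. Hence
\begin{equation}
\int_0^1|u(x+r)-u(x)|^pdx-r\sum\Delta^p=\iint_{R>0}\varphi''(w)\,(r-R)_+\,\xi(a)\xi(b)\,da\,db .
\label{pairs}
\end{equation}
Here and below $0\le a<1$ and $b>a$. Only pairs with $d\le2$ contribute, since $|X-a|\le2\eta$.

\medskip\noindent\textit{The limit $r\to0$.}
Suppose $R>0$, and let $[a_-,a_+]$ and $[b_-,b_+]$ be the two cells. By (b) and \eqref{key}, the closing speed $\sigma=-\dot R$ satisfies
\begin{equation}
\sigma=\tfrac12[V(a_-)-V(b_+)]+\tfrac12[V(a_+)-V(b_-)]\ge d/4-R .
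\label{speed}
\end{equation}
If $r\le d/8$, the pair therefore spends a time at most $8r/d$ in the range $0<R<r$. If $r>d/8$ the same bound holds, because $\tau\le1$. So the time integral of the modulus of the integrand in \eqref{pairs} is at most $C_pr^2d^{p-3}$. This gives the uniform bound in the theorem and allows dominated convergence.

Let $P$ be the set of pairs that first meet at a time $t_*\in(0,\tau]$. Any other pair has $R\equiv0$ or $\min R>0$, and contributes nothing for small $r$. For a pair in $P$, the two cells grow monotonically as $t\uparrow t_*$. Their endpoints converge, so $\sigma$ has a limit $\sigma_*\ge d/4$, and $R\sim\sigma_*(t_*-t)$. Thus
\[
r^{-2}\int_0^{t_*}(r-R)_+\,dt\to\frac1{2\sigma_*}.
\]
The limit in \eqref{law} therefore exists and equals
\begin{equation}
\frac12\iint_P\frac{\varphi''(w)}{\sigma_*}\,\xi(a)\xi(b)\,da\,db,
\label{lim}
\end{equation}
with $w$ and $\xi$ evaluated at $t_*$.

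Now put $\Phi(w)=p|w|^{p-1}/(p-1)$. By \eqref{double}, $\sum\Phi(\Delta)$ is the integral of $\Phi''(w)\xi(a)\xi(b)$ over the pairs that have already met. This integrand is frozen after the meeting. So $[\sum\Phi(\Delta)]_0^\tau$ is its integral over $P$, evaluated at $t_*$. Hence \eqref{lim} equals
\begin{equation}
\Big[\sum\Phi(\Delta)\Big]_0^\tau-\iint_PQ\,da\,db,\qquad
Q=\Big[\Phi''(w)-\frac{\varphi''(w)}{2\sigma_*}\Big]\xi(a)\xi(b).
\label{Q}
\end{equation}
Note that $|Q|\le C_pd^{p-3}$, so the last integral is absolutely bounded by a constant.

\medskip\noindent\textit{Only mergers contribute.}
Take a shock point $(x,t)$, $t>0$, with cell $[a_-,a_+]$. Let $\mathcal C$ be the closed set of labels of the minimisers ending there. Two labels $a<b$ of the cell have met before time $t$ if and only if they lie in the same gap of $\mathcal C$. Indeed, a label of $\mathcal C$ is alone in its cell before $t$, and so separates the labels on its two sides. Conversely, suppose that $R>0$ at all times $t'<t$. Choose a minimiser ending strictly between the two particles at time $t'$, and let $t'\uparrow t$. In the limit we obtain a label of $\mathcal C\cap[a,b]$.

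If there are only two minimisers, then $\mathcal C=\{a_-,a_+\}$. The pairs that meet at the point have $a=a_-$ or $b=a_+$. Pairs with both properties form a null set in $P$, and the others have $\sigma_*=\Delta/2$. By (a), a given $a$ is the left end of a shock cell at no more than one time. For this fixed $a$, the integral over the corresponding $b$ is
\[
\int_a^{a_+}Q\,db=-\xi(a)\Big[\Phi'(\Delta)-\frac{\varphi'(\Delta)}{\Delta}\Big]=0 .
\]
Pairs with $b=a_+$ are treated in the same way, with $b$ fixed. By Fubini's theorem, the ordinary shock points together contribute nothing to $\iint_PQ$.

At a merger, $\mathcal C$ contains a label interior to the cell, and all pairs of the cell that straddle this label first meet there. They include a rational pair, so mergers are countable. By \eqref{key}, $V(\cdot,t)$ is strictly decreasing on $\mathcal C$, and it maps $\mathcal C$ onto $\mathcal V$. As time increases to $t$, the cell of a label in a gap exhausts that gap. So \eqref{speed} gives $\sigma_*=\bar v-\bar v'$, where $\bar v$ and $\bar v'$ are the velocities in \eqref{weight} attached to the gaps or points of $a$ and $b$.

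On a gap, $Q$ has the form $g(V(a))\,\partial_aV$, whose integral depends only on the end values of $V$. The same holds in the variable $b$. We may therefore replace $V$ on each gap by its linear interpolant. It then becomes strictly decreasing, and the substitution $v=V(a)$, $v'=V(b)$ turns the integral of $Q$ into \eqref{weight}. This proves \eqref{law} and the bound on the sum.

\medskip\noindent\textit{The sign of a merger.}
In \eqref{weight}, let $v$ and $v'$ each range over a fixed gap, or be a fixed point of $\mathcal V$. Put $\sigma=\bar v-\bar v'$. The distribution of $v-v'$ is symmetric and unimodal about $\sigma$, and is supported in $[0,2\sigma]$. It is thus a mixture of uniform distributions on intervals $[z,y]=[\sigma-h,\sigma+h]$ with $0\le h\le\sigma$. On such an interval the mean of the bracket in \eqref{weight} is
\begin{equation}
\frac{(y+z)(y^{p-2}-z^{p-2})-(y^{p-1}-z^{p-1})}{2h\sigma}=\frac{yz\,(y^{p-3}-z^{p-3})}{2h\sigma}.
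\end{equation}
For $h=0$ it is $(p-3)\sigma^{p-3}$. The mean vanishes for $p=3$. For $p>3$ it is nonnegative, and it is positive unless $h=\sigma$.

At a merger, $\mathcal V$ either has two gaps or contains an interval. Two gaps give a trapezoidal or triangular distribution, for which $h<\sigma$ almost surely. An interval gives a set of pairs of positive measure with $h=0$. In both cases $m_p>0$ for $p>3$. This completes the proof of Theorem~\ref{t:law}, and \eqref{outer} follows in the deterministic setting.

\subsection{The ultraviolet end}
\label{s:uv}

At separations of order $\nu$ one expects a gas of tanh shocks \citep{CY95,GoK98}, and this picture gave CFR the coefficient $D_p^\UV$. We need it without assumptions on the shocks, so we include a proof.

Write $u^\nu,\psi^\nu$ for the viscous solution and $u,\psi$ for the inviscid one. By the vanishing-viscosity theorem and $L^1$ contraction \citep[chapter 8]{BK21}, $u^\nu\to u$ in $L^1$ and $\psi^\nu\to\psi$ uniformly. Together with \eqref{oleinik} this gives the following \textit{trapping property}: if $x_\nu\to x$, then all limit points of $u^\nu(x_\nu,t)$ lie in $[u(x+0,t),u(x-0,t)]$.

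Fix a time $t>0$ at which there is no merger. This excludes only countably many times. Let $x_0$ be a shock, with one-sided velocities $u_->u_+$. We claim that there are points $x_\nu\to x_0$ such that, locally uniformly in $y$,
\begin{equation}
u^\nu(x_\nu+\nu y,t)\to\mathcal U(y)=\frac{u_-+u_+}2-\frac\Delta2\tanh\frac{\Delta y}4 .
\label{tanh}
\end{equation}

Choose $s<t$ so close to $t$ that the two minimisers are at distinct points $y_\pm$ of the circle at time $s$. Take disjoint neighbourhoods of these points, and smooth periodic functions $h_-$, $h_+=1-h_-$ and $h_0$ with values in $[0,1]$, as follows. Each $h_\pm$ vanishes on the neighbourhood of $y_\pm$. The function $h_0$ equals one at both points and vanishes outside the two neighbourhoods. Then
\begin{equation}
\big|1-e^{-h_-/2\nu}-e^{-h_+/2\nu}\big|\le e^{-h_0/2\nu}.
\label{split}
\end{equation}
The Hopf--Cole function $Z=e^{-\psi^\nu/2\nu}$ solves the linear equation
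\[
\partial_tZ+W\partial_xZ=\nu\,\partial_x^2Z+\Big(\frac{W^2}{4\nu}-\frac{\partial_xW}2\Big)Z .
\]
For $j=-,+,0$, let $Z_j=e^{-\psi_j^\nu/2\nu}$ be the solution with $\psi_j^\nu=\psi^\nu+h_j$ at time $s$. By \eqref{split} and the comparison principle, $|Z-Z_--Z_+|\le Z_0$.

Now apply \eqref{action} to the inviscid limits $\psi_j$ at $(x_0,t)$. We get $\psi_0>\psi$, so $Z_0/Z\to0$ uniformly near $x_0$. We also get $\psi_\pm=\psi$, each with a unique minimiser, whose terminal velocity is $u_\pm$. Thus $\psi_--\psi_+$ vanishes at $x_0$ and has slope $\Delta$ there. Consequently $\psi^\nu_-=\psi^\nu_+$ at some points $x_\nu\to x_0$. By trapping, $\partial_x\psi^\nu_\pm(x_\nu+\nu y,t)\to u_\pm-W(x_0,t)$. It follows that
\[
\frac{\psi^\nu(x_\nu+\nu y,t)-\psi^\nu(x_\nu,t)}\nu\to\Big[\frac{u_-+u_+}2-W(x_0,t)\Big]y-2\ln\cosh\frac{\Delta y}4 .
\]
The functions on the left have second derivatives bounded above, so their first derivatives converge locally uniformly. This is \eqref{tanh}.

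Next fix $\rho$ and $\delta>0$. Around each of the finitely many shocks with $\Delta\ge\delta$, remove the window $|x-x_\nu|\le\nu L$. If $L$ is large, then outside these windows
\[
\limsup_{\nu\to0}\ \sup|u^\nu(x+\nu\rho,t)-u^\nu(x,t)|\le\delta .
\]
Away from the selected shocks this is the trapping property. Just to the right of a window, trapping and $\partial_xu^\nu\le K$ confine both velocities to $[u_+,\mathcal U(L)]$, up to $o(1)$. Just to the left they are confined to $[\mathcal U(\rho-L),u_-]$.

By \eqref{K}, the exterior of the windows therefore contributes at most $2K\delta^{p-1}\rho$ to the left-hand side of \eqref{gas} below. The shocks with $\Delta<\delta$ contribute at most $K\delta^{p-1}\rho$ to its right-hand side. Use \eqref{tanh} in the windows, and let $L\to\infty$ and then $\delta\to0$. We obtain
\begin{equation}
\lim_{\nu\to0}\frac1\nu\int_0^1|u^\nu(x+\nu\rho,t)-u^\nu(x,t)|^pdx=\sum\Big[\Delta^p\rho-4\Delta^{p-1}\mathcal H_p\Big(\frac{\Delta\rho}4\Big)\Big].
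\label{gas}
\end{equation}
Here $\mathcal H_p(z)=\int_{\mathbb R}(q-q^p)\,dx$, with $q=E(x+z)-E(x)$ and $E=(1+\tanh)/2$. We have used $\int q\,dx=z$.

Since $E'=2E(1-E)$,
\[
0\le q-q^p\le(p-1)\,q(1-q)\le\tfrac12(p-1)\,[E'(x)+E'(x+z)].
\]
Hence $0\le\mathcal H_p\le p-1$. Splitting the integral at $x=-z/2$, we find by dominated convergence that $\mathcal H_p(z)\to2\int(E-E^p)\,dx=H_{p-1}$ as $z\to\infty$. The expression under the limit in \eqref{gas} is at most $(2K)^p\rho$. We may therefore average \eqref{gas} in time and then let $\rho\to\infty$. This gives \eqref{inner}.

Both \eqref{outer} and \eqref{inner} extend to the stationary setting. By Skorokhod's representation, along any sequence $\nu\to0$ we can realise the stationary data at $t=-1$ so that they converge almost surely in $L^1$ and are independent of the later force. All our bounds are polynomial in $N$, which has finite moments of every order. Expectations can thus be taken under all the limits.

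\subsection{Matching: proof of Theorem~\ref{t:gain}}

We must still exclude a departure from the plateau at separations $\nu\ll r\ll1$. For $\nu>0$, two differentiations and a shift of $x$ give
\[
\partial_r^2\int_0^1\varphi\big(u(x+r)-u(x)\big)dx=\int_0^1\varphi''\big(u(x+r)-u(x)\big)\,\partial_xu(x)\,\partial_xu(x+r)\,dx .
\]
The product of the gradients is negative only if one of them lies in $(0,K]$. By \eqref{K}, the right-hand side is at least $-C_pK^p$. So $S_p^\nu+Cr^2$ is convex, with $C$ independent of $\nu$. It vanishes at $r=0$, and hence $\Gamma_p^\nu(r)+C'r$ is nondecreasing.

It follows that, for $\nu\rho_0\le r\le r_0$,
\[
\Gamma_p^\nu(\nu\rho_0)-C'r_0\le\Gamma_p^\nu(r)\le\Gamma_p^\nu(r_0)+C'r_0 .
\]
Given $\theta$, choose $\rho_0$ large and $r_0$ small. By \eqref{outer} and \eqref{inner}, this whole interval lies in the standard and ESS plateaux once $\nu$ is small. Monotonicity, with continuity of the limit functions, also makes the convergence in \eqref{outer} and \eqref{inner} uniform on compact sets of positive $r$ and $\rho$.

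The ends of the plateaux can therefore be read from the limit functions. In the standard representation,
\[
\theta\,r_\UV/\nu\to D_p^\UV,\qquad r_\IR/\theta\to1/|D_p^\IR| .
\]
For $\Gamma_p^\nu/\Gamma_3^\nu$, each $D_p$ is replaced by $|D_p-D_3|$. This proves \eqref{gains}. Finally, \eqref{filter} is a Richardson extrapolation: it preserves a term in $r$ and annihilates constants and terms in $r^2$. Both first corrections vanish, and the same argument gives infinite gains.

\subsection{Stationary forcing: proof of Theorem~\ref{t:stat}}

In the stationary state the first term on the right of \eqref{law} has zero mean. So $B_p=-M_p$, with $M_p$ finite and $M_3=0$. It remains to show that mergers do occur, and to estimate $A_p$. Both follow from the effect of one strong kick.

Take $k$ with $f_k\ne0$ and put $\kappa=2\pi k$. Given $u(\cdot,0)$, choose $x_c$ so that the first of its largest shocks is at $x_c+\pi/(2\kappa)$. If there is no shock, take $x_c=0$. Let $g(x)=-\sin\kappa(x-x_c)$, and measure $W$ from time zero. For small $\delta$ and large $\Lambda$, consider the event
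\begin{equation}
\big\|W(\cdot,t)-\Lambda g\min(\Lambda t/\delta,1)\big\|_{C^1}\le\delta\Lambda\qquad\text{for }0\le t\le\frac2{\kappa\Lambda}.
\label{kick}
\end{equation}
It is the translate of a symmetric event whose probability tends to one as $\Lambda\to\infty$. The translation has squared Cameron--Martin norm $\Lambda^3/(\delta f_k^2)$. By the Cameron--Martin formula and Jensen's inequality, the probability of \eqref{kick}, conditional on $u(\cdot,0)$, is at least $\frac12\exp[-\Lambda^3/(2\delta f_k^2)]$ for large $\Lambda$.

Suppose that \eqref{kick} holds and that $|u(\cdot,0)|\le\delta\Lambda$. Divide velocities by $\Lambda$ and multiply times by $\Lambda$. Minimisers then have bounded $\int\dot\gamma^2dt$. On such paths the functional in \eqref{action} differs by $O(\sqrt\delta)$ from that of the unforced problem with initial velocity $g$, up to a function of the endpoint. As $\delta\to0$, minimisers therefore accumulate only on those of the unforced problem.

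For that problem use the variables $\chi=\kappa(x-x_c)$ and $s=\kappa t$. The particle starting at $\chi_0\in(-\pi,\pi)$ follows $\chi_0-s\sin\chi_0$, and falls into a shock at $\chi=0$ at time $s=\chi_0/\sin\chi_0$. Hence, if $\delta$ is fixed small enough, the kicked flow has the following properties.

(i) At $s=1.1$, no minimiser starts in $|\chi_0|\le1/2$, but some minimiser starts near $\chi_0=1$.

(ii) At $s=2$, no minimiser starts in $|\chi_0|\le\pi/2$.

The particles of an interval in which no minimiser starts all lie in one shock. By (ii), there is thus a shock at $s=2$ whose extreme minimisers start at least $\pi/\kappa$ apart. They meet after a time $2/\kappa$. By (a), their velocities are constant up to $O(\delta)$ after the initial time interval $[0,\delta]$. The amplitude of this shock is therefore at least $\pi/2-O(\sqrt\delta)\ge1$, which is $\Lambda$ in the original units. By stationarity,
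\begin{equation}
\mathbb P(\max\Delta\ge\Lambda)\ge\tfrac14e^{-C\Lambda^3}\qquad\text{for large }\Lambda .
\label{tail}
\end{equation}
The cubic exponent is that of the instanton theory of \citet{BFKL}.

In particular $A_p>0$, and $u(\cdot,0)$ has a shock with positive probability. In that case, by (i), the old shock from $\chi_0=\pi/2$ is distinct at $s=1.1$ from the shock containing the particle $\chi_0=0$. By (ii), they have met by $s=2$. Section~\ref{s:ir} shows that two particles which are already in shocks cannot first meet at a point with only two minimisers. So a merger occurs with positive probability, and $M_p>0$ for $p>3$. Thus $D_p^\IR\ne0=D_3^\IR$, and $G_p^\IR=1$.

For the upper tail, use \eqref{oleinik} with $t-s=1/\Lambda$. Brownian scaling and Fernique's theorem give $\mathbb P(N_{s,t}>\Lambda)\le Ce^{-c\Lambda^3}$. Since $\sum\Delta^p\le(\sup\partial_xu)^p$, we get $A_p\le(Cp^{1/3})^p$. Taking $\Lambda$ proportional to $p^{1/3}$ in \eqref{tail} gives $A_p\ge(cp^{1/3})^p$. By log-convexity of the moments,
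\[
\Big(\frac{A_p}{A_2}\Big)^{1/(p-2)}\le\frac{A_p}{A_{p-1}}\le\Big(\frac{A_{2p}}{A_p}\Big)^{1/p}.
\]
Both outer expressions are of order $p^{1/3}$. Hence $D_p^\UV$ is of order $p^{-1/3}\ln p$, and so is $G_p^\UV=D_p^\UV/|D_3^\UV-D_p^\UV|$.

\section{What this suggests for Navier--Stokes turbulence}
\label{s:ns}

CFR observed that ESS changes only the coefficient of the first correction when the gap between the dominant and subdominant exponents is independent of the order. They suggested that this independence may hold in three dimensions. It fails for stationary Burgers turbulence. The IR gap is one for every $p>3$, by Theorem~\ref{t:stat}, while for $p=3$ the first correction to $A_3r$ is $O(r^3)$ \citep{GK23}. The third-order function is too close to linear to cancel anything.

For a stationary incompressible flow with smooth large-scale forcing, the K\'arm\'an--Howarth relation likewise makes the IR correction to the signed third moment of relative order $r^2$. If the other orders have gaps below two, ESS based on that moment cannot give an asymptotic IR gain. We have no proof about those gaps. At the UV end, the loss found here arises because high orders are dominated by strong shocks, which are thin, whereas $S_3^\nu$ carries the viscous correction of typical shocks. A dissipation scale that decreases with the order could cause the same overcorrection in three dimensions. It would show as a change of sign of the UV deviation in compensated ESS plots.

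Our results concern periodic flows, in the limit of small viscosity followed by small tolerance. They do not give the order at which the UV loss begins for a particular force, or the size of the terms left by \eqref{filter}. Those terms decide how much of its unbounded gain is available at a finite Reynolds number.

\end{document}
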